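\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,booktabs,cite}
\usepackage[font=small,labelfont=bf,labelsep=period]{caption}
\newcommand{\E}{\mathrm{E}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Faithful Deuteron Uncertainties for Proton PDFs\\[1mm]
without Iteration}

\vspace{1cm}
{\bf\large Abstract}
\end{center}

We construct proton parton distribution functions (PDFs) whose uncertainties
are faithful whatever the nuclear effects in the deuteron data. We work
analytically, in the linear Gaussian approximation. We first solve the
iterative procedure used in NNPDF4.0, show that it underestimates
uncertainties, and prove that no other nuclear covariance matrix removes the
problem. We then replace the iteration by a closed formula which combines two
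ordinary fits. Its bias--variance ratio is exactly one for every observable
and every nuclear correction. Its total error is below that of a simultaneous
fit of proton and deuteron PDFs whenever the deuteron data constrain more than
two effective parameters. For small nuclear effects and many parameters it
halves the nuclear uncertainty, which is optimal among stable procedures. A
more conservative variant also guarantees 68\% coverage for each observable.

\bigskip

Much of what is known about the flavour content of the proton at large
momentum fraction comes from deep--inelastic scattering and Drell--Yan
production on deuterium~\cite{Gao}. A global fit of parton distribution
functions (PDFs) which uses these data must allow for the difference between a
deuteron and a free proton and neutron. Most analyses do so through a
wavefunction and a parametrised off-shell correction, and assess the result by
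varying the model~\cite{AKP,JAM,CJ26}. It is hard to know whether such
variations span the truth. One would like PDF uncertainties which remain
correct whatever the nuclear effects are, and which still benefit from the
deuteron data when these effects are small.

Ball, Nocera and Pearson~\cite{BNP} addressed this problem with the theory
covariance matrix formalism~\cite{BD,BNP18}. They fitted deuteron PDFs to the
deuteron data, used them to build a nuclear covariance matrix for the global
proton fit, and iterated. In their `deweighted' prescription the whole
difference between deuteron and isoscalar predictions counts as an
uncertainty. In their `shifted' prescription it is applied as a correction,
and only its error is kept. They found rapid convergence and little increase
in the PDF uncertainties. The deweighted prescription became the default in
NNPDF4.0~\cite{PBN,NNPDF40} and was retained in later fits~\cite{MHOU}. The
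main alternative is to fit proton and nuclear PDFs together, as
in~\cite{Integrated}, where a smooth dependence on the mass number is assumed.

In this paper we show that the iterative procedure does not give faithful
uncertainties, and construct one which does, and which also improves on the
simultaneous fit. We use the setting in which theory covariance matrices are
usually analysed~\cite{BP}: Gaussian data, predictions linearised in a finite
number of parameters, and an unlimited number of replicas. Within this setting
the results are exact. We perform no fit to experimental data.

Several ingredients come from statistics. Shrinking an unbiased estimate
towards a possibly biased one is due to Green and Strawderman~\cite{GS},
following James and Stein~\cite{JS} and Baranchik~\cite{Baranchik}. Unbiased
estimates of the resulting error matrix are known~\cite{Stein,Carter}, but
they need not be positive~\cite{Hara}, and then cannot define a PDF set.
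Empirical Bayes intervals~\cite{Morris,ML} have a form similar to ours, but
aim at coverage only on average over a prior. Yu and Hoff~\cite{YH} obtain
coverage for all parameter values, with a separate construction for each
parameter. What we add is the solution of the iteration, a sharp limit on the
precision of calibrated uncertainties, and a single positive covariance matrix
whose guarantees hold for all observables.

We denote the parameters of the proton PDFs by $p\in\mathbb{R}^n$, and the
nuclear correction by $\nu=f_d-f_s\in\mathbb{R}^m$. Here $f_d$ is the deuteron
PDF and $f_s=\frac12(f_p+f_n)$ the isoscalar PDF, which is assumed to lie
within the deuteron parametrisation. The global data are Gaussian, with
covariance matrix $C$ and mean
\begin{equation}
 T(p,\nu)=T_0+Gp+B\nu ,
 \label{eq:model}
\end{equation}
where $(G,B)$ has full column rank. This covers the `pure' deuteron data
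of~\cite{BNP}, such as $F_2^d$, the `mixed' data, such as $F_2^d/F_2^p$, and
any correlations with the proton data. Nothing is assumed about the size of
$\nu$. The symbol $\E$ denotes an average over repetitions of the experiments
at fixed $(p,\nu)$.

Two fits serve as references. In the `free' fit the proton and deuteron PDFs
are fitted simultaneously, with no relation imposed between them. It gives
unbiased estimates $p_f$ of $p$ and $z$ of $\nu$. We choose coordinates in
which the covariance $V_f$ of $p_f$ and that of $z$ are unit matrices, and
write $R=\mathrm{Cov}(p_f,z)$ and $Q=RR^T$. The eigenvalues of $Q$ lie in
$[0,1)$. Inverting the joint covariance matrix gives
\begin{equation}
 \chi^2(p,\nu)=\chi^2_f+|\nu-z|^2+
 \big(p-p_f-R(\nu-z)\big)^T(1-Q)^{-1}\big(p-p_f-R(\nu-z)\big).
 \label{eq:chi2}
\end{equation}
In the `baseline' fit one sets $\nu=0$. Its central value $p_b$, covariance
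$V_b$ and minimum $\chi^2_b$ satisfy
\begin{equation}
 \delta\equiv p_f-p_b=Rz,\qquad V_b=1-Q,\qquad
 s\equiv\chi^2_b-\chi^2_f=|z|^2 .
 \label{eq:twofits}
\end{equation}
Thus $p_b$ is independent of $z$, and has mean $p-R\nu$. The total variance
added by leaving the nuclear correction free is
\begin{equation}
 \mu=\tr Q=n-\tr\big(V_f^{-1}V_b\big).
\end{equation}
It counts the effective number of proton parameters which the deuteron data
would determine if nuclear effects were known.

An observable is a unit vector $e$. A PDF set with central value $\hat p$ and
covariance $V$ predicts $e\cdot\hat p\pm\sigma$, with $\sigma^2=e^TVe$. We use
the two criteria of the NNPDF4.0 closure tests~\cite{NNPDF40,DGW}. We call a
procedure \emph{calibrated} if
\begin{equation}
 \E\,V=\E\,(\hat p-p)(\hat p-p)^T\qquad\text{for all }p,\nu ,
 \label{eq:calib}
\end{equation}
so that the bias--variance ratio is one on every test dataset. We say that it
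\emph{covers} if
\begin{equation}
 \Pr\big(|e\cdot(\hat p-p)|\le\sigma\big)\ge 2\Phi(1)-1\simeq 68.3\%
 \qquad\text{for all }e,p,\nu ,
 \label{eq:cover}
\end{equation}
where $\Phi$ is the normal distribution function. The free fit has both
properties.

We first solve the iteration of~\cite{BNP} for pure deuteron data,
uncorrelated with the proton data. In this case $p_f$ is the proton-only fit,
from which the iteration starts. Let the deuteron fit have central value
$\hat f_d$ and covariance $W$. Its residuals are $C^{-1}$-orthogonal to the
columns of $B$. Adding a matrix $S=B\tilde SB^T$ to $C$ therefore turns the
deuteron $\chi^2$ into a constant plus
$(\hat f_d-f_s)^T(W+\tilde S)^{-1}(\hat f_d-f_s)$. Let $p_j$ be the proton fit
after $j$ iterations, and define $\Delta(p)=W^{-1/2}(\hat f_d-f_s(p))$ and
$\Delta_j=\Delta(p_j)$. The shifted prescription, Eqs.~(4)--(5) of~\cite{BNP},
has $\tilde S=W$ and adds $W^{1/2}\Delta_j$ to $f_s$. The deweighted one,
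Eq.~(3) of~\cite{BNP}, has $\tilde S=W^{1/2}(1+\Delta_j\Delta_j^T)W^{1/2}$.
Hence $p_{j+1}$ minimises, respectively,
\begin{equation}
 \chi^2_{\rm sh}=\chi^2_p+\tfrac12|\Delta-\Delta_j|^2,\qquad
 \chi^2_{\rm dw}=\chi^2_p+\Delta^T\big(2+\Delta_j\Delta_j^T\big)^{-1}\Delta ,
\end{equation}
where $\chi^2_p=|p-p_f|^2$ is the contribution of the proton data, up to a
constant.

Choose axes such that $|\Delta(p)-\Delta(p')|^2=\sum_ir_i(p-p')_i^2$. Then
$r_i$ is the weight of the deuteron data relative to the proton data, and the
baseline variances are $1/(1+r_i)$. The shifted fit gives
\begin{equation}
 (p_{j+1}-p_f)_i=\frac{r_i}{2+r_i}\,(p_j-p_f)_i,\qquad
 \sigma_i^2=\frac{1}{1+r_i/2}.
 \label{eq:sh}
\end{equation}
From any starting point it converges to the proton-only fit, whose true
variance is one. It nevertheless quotes the variance of a fit in which the
deuteron data carry half of their weight.

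For the deweighted fit, apply the concavity bound
$\ln\det M\le\ln\det M_j+\tr[M_j^{-1}(M-M_j)]$ to $M=2+\Delta\Delta^T$, for
which $\det M=2^{m-1}(2+|\Delta|^2)$. This gives
\begin{equation}
 \Psi(p)-\Psi(p_j)\le\chi^2_{\rm dw}(p)-\chi^2_{\rm dw}(p_j),\qquad
 \Psi\equiv\chi^2_p+\ln\big(2+|\Delta|^2\big).
\end{equation}
The iteration is thus a majorise--minimise algorithm~\cite{HL} for $\Psi$, in
which the deuteron $\chi^2$ appears only through its logarithm. Each step
lowers $\Psi$ by at least $|p_{j+1}-p_j|^2$, so every limit point is a fixed
point, and hence a stationary point of $\Psi$. The Hessian of
$\ln(2+|\Delta|^2)$ with respect to $\Delta$ is bounded below by $-1/8$. If
all $r_i<16$, then $\Psi$ is strictly convex and the iteration converges to
its minimum. For any $r_i$, the inequality $\Psi(p_j)\le\Psi(p_f)$ gives, at
every iteration,
\begin{equation}
 |p_j-p_f|^2\le\ln\big(1+\tfrac12|\Delta_0|^2\big).
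 \label{eq:dw}
\end{equation}
The quoted covariance is at most the unit matrix, and exceeds that in
Eq.~\eqref{eq:sh} by a matrix of rank at most one. The excess therefore has
trace at most one.

To see what this implies, take $r_i=r$ in $m$ directions, and no nuclear
effects at all. Then $\E|\Delta_0|^2=m(1+r)$. By Eq.~\eqref{eq:dw}, Jensen's
inequality and rotational symmetry, the mean squared displacement in each
direction is $O(\ln m/m)$, and the mean excess variance is at most $1/m$. At
large $m$ both prescriptions therefore give
\begin{equation}
 \frac{\text{mean squared error}}{\text{quoted variance}}\to1+\frac r2,
 \qquad
 \text{coverage}\to2\Phi\big((1+r/2)^{-1/2}\big)-1 .
\end{equation}
If the deuteron data halve the uncertainty in the baseline fit ($r=3$), the
nominal 68\% band contains the truth 47\% of the time. The cause is that the
data are used twice. The direction $\Delta_j$ which is shifted away, or
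deweighted, is the very direction in which the deuteron data pull.

A better choice of nuclear covariance matrix cannot repair this. Return to the
general case, Eq.~\eqref{eq:model}, and allow any shift and any finite
$S=B\tilde SB^T$, each with arbitrary dependence on the data. Adding $S$ to
$C$ amounts to a Gaussian penalty on $\nu$ in Eq.~\eqref{eq:chi2}, so the
quoted covariance is $1-R(1+\tilde S)^{-1}R^T$. Thus $\sigma<1$ for all data
whenever $R^Te\ne0$. Now move the truth along the line
$(p+\theta e,\nu+\theta R^Te)$. Then $e\cdot(p_f-p)$ is a unit Gaussian with
mean $\theta$. The components of the data which are independent of it have a
distribution that does not depend on $\theta$, and act only as a
randomisation. For a single unit Gaussian no estimator, randomised or not, has
mean squared error below one for all $\theta$~\cite{Blyth}. Likewise, no
interval whose half-width is always below one has coverage at least
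$2\Phi(1)-1$ for all $\theta$~\cite{Joshi}. So Eqs.~\eqref{eq:calib}
and~\eqref{eq:cover} both fail, for each observable sensitive to the nuclear
correction. This does not affect the use of $S$ to represent genuine prior
knowledge of $\nu$.

We therefore add the nuclear uncertainty after fitting. Perform the baseline
and free fits, once each, and set
\begin{equation}
 \hat p=(1-g)\,p_f+g\,p_b,\qquad
 V=(1-2g)\,V_f+2g\,V_b+\kappa g^2\,\delta\delta^T .
 \label{eq:new}
\end{equation}
We give two prescriptions for the numbers $g$ and $\kappa$. The `calibrated'
one requires $\mu>2$:
\begin{equation}
 a=2(\mu-2),\qquad g=\min\Big\{\frac12,\frac as\Big\},\qquad
 \kappa=\begin{cases}1& s\le2a,\\ 1+4/a& s>2a.\end{cases}
 \label{eq:cal}
\end{equation}
The `conservative' one requires $\mu>4$:
\begin{equation}
 a=\mu-4,\qquad g=\min\Big\{\frac1{2\kappa},\frac as\Big\},\qquad
 \kappa=2+\frac8a .
 \label{eq:con}
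\end{equation}
In both cases $g\le1/2$, so $V-V_b$ is positive semi-definite, and can be
identified as the nuclear contribution to the PDF covariance. A Monte Carlo
set is obtained from independent replicas of the two fits and unit Gaussian
numbers $\xi^{(k)}$:
\begin{equation}
 p^{(k)}=\hat p+\sqrt{1-2g}\,\big(p_f^{(k)}-p_f\big)
 +\sqrt{2g}\,\big(p_b^{(k)}-p_b\big)+\sqrt\kappa\,g\,\xi^{(k)}\delta .
\end{equation}
If the data reveal large nuclear effects, $s$ is large and the result reverts
to the free fit. A fixed nuclear model may also be applied in the baseline
fit. Then $\nu$ is the error of the model, which affects the precision of the
result but not its validity.

These PDF sets have the following properties, for every $p$ and $\nu$.
\begin{enumerate}
\item[(i)] The calibrated set satisfies Eq.~\eqref{eq:calib} exactly. For the
 conservative set, $\E V$ is at least the true error matrix.
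\item[(ii)] Both sets are more precise and more accurate in total than the
 free fit: $\tr V<n$ for all data, and $\E|\hat p-p|^2<n$.
\item[(iii)] Consider any calibrated procedure which adds to the baseline fit
 a correction $h(z)$ and a positive semi-definite covariance $N(z)$, and which
 is stable in the sense that $|h(z)-h(z')|\le\Lambda|z-z'|$. Then
 \begin{equation}
  \E\tr N\ge\tfrac14\mu-\Lambda-\tfrac12 .
  \label{eq:lower}
 \end{equation}
 The calibrated set is of this form, with $\Lambda\le3/2$, and has
 \begin{equation}
  \E\tr N\le\tfrac14\big(\mu+|R\nu|^2\big)+\mu\Pr(s>4\mu-8).
  \label{eq:upper}
 \end{equation}
\item[(iv)] The conservative set satisfies Eq.~\eqref{eq:cover}.
\end{enumerate}

To prove (i), write $\hat p=p_f-c(z)$, and let $c'$ be the Jacobian of $c$.
Gaussian integration by parts~\cite{Stein} gives
$\E\,(p_f-p)c^T=\E\,Rc'^T$, so that
\begin{equation}
 \E\,(\hat p-p)(\hat p-p)^T=\E\big[1-Rc'^T-c'R^T+cc^T\big].
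 \label{eq:stein}
\end{equation}
For $c=g(s)Rz$ the bracket is $1-2gQ+(g^2-4g')\delta\delta^T$, where
$g'=dg/ds$. This should be compared with $V=1-2gQ+\kappa g^2\delta\delta^T$.
Now $g'=0$ where $g$ is constant, and $g'=-g^2/a$ where $g=a/s$. Hence
$g^2-4g'$ equals $\kappa g^2$ for Eq.~\eqref{eq:cal}, and is smaller for
Eq.~\eqref{eq:con}. This proves (i).

For (ii), both prescriptions have $\kappa gs\le\kappa a\le2\mu$, and
$|\delta|^2<s$ unless $z=0$. Therefore
\begin{equation}
 \tr V-n=-g\big(2\mu-\kappa g|\delta|^2\big)<0 ,
\end{equation}
and the bound on the true error follows from (i). This also gives a comparison
with the shifted iteration when mixed data are included. Its weights do not
depend on the data, and each shift has mean $B\nu$, so by induction every
iterate is linear and unbiased. By the Gauss--Markov theorem its total mean
squared error is at least $n$. Both of our sets are thus more accurate, for
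every nuclear correction.

For (iii), use Eq.~\eqref{eq:stein} with $c=Rz-h$, and let $H$ be the Jacobian
of $h$. A function of $z$ whose Gaussian average vanishes for every mean $\nu$
is zero almost everywhere. Eq.~\eqref{eq:calib} therefore forces
\begin{equation}
 N=K+cc^T,\qquad K=HR^T+RH^T-Q .
\end{equation}
Since $N$ is positive semi-definite, $K$ is non-negative on vectors orthogonal
to $c$, and has at most one negative eigenvalue. That eigenvalue is at least
$-2\Lambda-1$, because $\|H\|\le\Lambda$ and $\|R\|<1$. Taking the trace,
$2\tr(HR^T)\ge\mu-2\Lambda-1$. On the other hand, $p_b$ is independent of $z$,
so $\E\tr N=\E|h-R\nu|^2$. Integration by parts and the Cauchy--Schwarz
inequality give
\begin{equation}
 \E\tr(HR^T)=\E\big[R(z-\nu)\cdot(h-R\nu)\big]\le\sqrt{\mu\,\E\tr N}.
\end{equation}
If $\mu\ge2\Lambda+1$, it follows that
$\E\tr N\ge(\mu-2\Lambda-1)^2/(4\mu)$, which implies Eq.~\eqref{eq:lower}.
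Otherwise that bound is trivial. The calibrated set has $h=R(1-g)z$, and the
Jacobian of $(1-g)z$ is symmetric with eigenvalues in $[1-g,1+g]$, so
$\Lambda\le3/2$. For this set $\tr N=|\delta|^2/4$ when $s\le4\mu-8$, and
$\tr N<\mu$ otherwise, by (ii). Since $\E|\delta|^2=\mu+|R\nu|^2$,
Eq.~\eqref{eq:upper} follows.

The free fit has $\tr N=\mu$. Thus no stable calibrated procedure can remove
more than three quarters of this variance, up to an additive constant. The
calibrated set attains this limit at $\nu=0$ if $m\le3\mu$, since $s$ is then
a $\chi^2$ variable with $m$ degrees of freedom and the last term of
Eq.~\eqref{eq:upper} falls exponentially with $\mu$. For any $m$ and $\mu$ the
limit is attained by fixing $g=1/2$ and $\kappa=1$, which keeps (i) but gives
up (ii). That choice is the old rule of thumb of applying half of a correction
and quoting the other half as an uncertainty.

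We now turn to (iv), which does not follow from (i), because a band of the
right mean squared width can still be too narrow too often. Fix $e$ and let
$q=e^TQe$. If $q=0$ the band is that of the free fit, so assume $q>0$. The
error $\epsilon=e\cdot(p_f-p)$ is a unit Gaussian, independent of
$z-R^Te\,\epsilon$, and we condition on the latter. Then
$X\equiv e\cdot\delta/q=Y+\epsilon$ and $s=s_0+qX^2$, with $Y$ and $s_0$
fixed. By symmetry we may take $Y\ge0$. Put $\eta=qg$ and
$\lambda=\kappa-1=1+8/a$. By Eq.~\eqref{eq:con}, $1/\eta$ is at least
$2\kappa$, and is a non-decreasing function of $X^2$ with slope at most $1/a$.
The error of $\hat p$ is $\epsilon-\eta X$, and
$\sigma^2=1-2\eta+\kappa\eta^2X^2$. The band contains the truth precisely when
\begin{equation}
 F(\epsilon)\equiv(1-2\eta)(\epsilon^2-1)-2\eta Y\epsilon
 -\lambda\eta^2X^2\le0 .
\end{equation}
This holds on $[0,1]$, with $F(0)<0$. If it also holds on $[-1,0]$ we are
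done. Otherwise let $-v$ be the zero of $F$ in $(-1,0)$ closest to the origin.
From here on $\eta$ denotes its value at $\epsilon=-v$, and $c_-=\eta(Y-v)$.
The condition $F(-v)=0$ reads
\begin{equation}
 1-2\eta=v^2+2vc_--\lambda c_-^2\le\kappa v^2/\lambda .
\end{equation}
Since $1-2\eta\ge\lambda/\kappa$, we find $y\equiv1/v\le1+1/\lambda<2$. We
will show that the probability lost on $[-1,-v]$ is recovered on $[1,u_*]$,
where $u_*=(1+y^2)/2$.

The first step is to check that this interval is long enough:
\begin{equation}
 \Phi\big(\tfrac12(1+y^2)\big)+\Phi(1/y)\ge2\Phi(1),\qquad 1\le y\le2 .
 \label{eq:tail}
\end{equation}
The derivative of the left side has the sign of
$J=3\ln y-(1+y^2)^2/8+1/(2y^2)$. We have $J(1)=0$, while
$yJ'=3-y^2(1+y^2)/2-y^{-2}$ is positive at $y=1$ and decreasing. So $J$
changes sign at most once, from positive to negative, and the minimum of the
left side is at an endpoint. At $y=1$ there is equality, and at $y=2$ we have
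$\Phi(5/2)+\Phi(1/2)>1.685>2\Phi(1)$.

The second step is to show that $F(u)\le0$ for $1\le u\le u_*$. Define
\begin{equation}
 \alpha=u-\frac1u,\quad \beta=\frac1v-v,\quad \ell=u+v,\quad
 c_+=\eta(Y+u),\quad w=c_++c_- .
\end{equation}
Since $Y+u\ge|Y-v|$, the value of $qg$ at $\epsilon=u$ is $\eta/\tau$, with
$1\le\tau\le1+\ell w/a$ by the bound on the slope. The condition $F(-v)=0$ can
also be written as $2\eta Y=(1-2\eta)\beta+\lambda c_-^2/v$. Using it to
eliminate $Y$,
\begin{equation}
 \frac{\tau F(u)}{u}=(1-2\eta)(\alpha-\beta)+(\tau-1)\alpha
 -\lambda\Big[\frac{c_-^2}{v}+\frac{c_+^2}{u\tau}\Big].
\end{equation}
By the Cauchy--Schwarz inequality the bracket is at least
$w^2/(v+u\tau)\ge w^2/[\ell(1+uw/a)]$. Moreover
$w=2\eta Y+\eta(u-v)\ge(1-2\eta)\beta+\eta(u-v)>0$. It is therefore enough to
prove that
\begin{equation}
 \Omega\equiv\ell\Big(1+\frac{uw}{a}\Big)
 \Big[\frac{(1-2\eta)(\alpha-\beta)}{w^2}+\frac{\alpha\ell}{aw}\Big]
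 \le\lambda .
\end{equation}
For $u\ge y$ we have $\alpha\ge\beta$ and $w\ge(1-\eta)\beta$, and $\Omega$
decreases with $w$. Using $1-2\eta\le(1-\eta)^2$,
\begin{equation}
 \Omega\le\Big(1+\frac{u\beta}{a}\Big)
 \Big[\frac{\ell(\alpha-\beta)}{\beta^2}
 +\frac{\ell^2\alpha}{a(1-\eta)\beta}\Big].
 \label{eq:Omega}
\end{equation}
For $u<y$ we have $\alpha<\beta$ and $w\ge(1-\eta)\alpha$. Dropping the
negative term gives $\Omega\le(\ell^2/a)[1/(1-\eta)+u\beta/a]$, which is at
most the right side of Eq.~\eqref{eq:Omega} at $u=y$. That right side
increases with $u$, so in both cases we may evaluate it at $u=u_*$, where
\begin{equation}
 u\beta=\frac{y^4-1}{2y},\qquad
 \frac{\ell(\alpha-\beta)}{\beta^2}=\frac{(y^2-y+2)^2}{4(y^2+1)}\equiv A,
 \qquad
 \frac{\ell^2\alpha}{\beta}=A\,\frac{(y+1)^2(y^2+3)}{2y}.
\end{equation}
All three increase with $y$, so we may replace $y$ by its upper bound $1+t$,
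where $t=1/\lambda\in(0,1)$. With this value, $1/a=(1-t)/(8t)$ and
$1/(1-\eta)\le2y/(y+1)$. Also $u\beta\le2ty$, because
$(y-1)(y^2-2y-1)\le0$. We arrive at
\begin{equation}
 \frac\Omega\lambda\le\frac{5-t^2}{4}\,A\,b,\qquad
 A=\frac12+\frac{t^2}{4}+\frac{t^2}{4(2+2t+t^2)},\qquad
 b=1+t-\frac{t^2}{2}-\frac{3t^3}{8}-\frac{t^4}{8}.
\end{equation}
For $t\le1/2$ both $A$ and $b$ are increasing, with $A\le19/32$ and $b\le4/3$,
so $\Omega/\lambda\le95/96$. For $t\ge1/2$ we have $A\le(3+2t^2)/6$ and
$b\le3(4-t^2)/8$. The latter bound is equivalent to
$t^4+3t^3+t^2-8t+4\ge0$, which holds because this convex function lies above
its tangent at $t=3/4$, namely $t/4-11/256$. Hence
\begin{equation}
 \frac\Omega\lambda\le\frac{(5-t^2)(3+2t^2)(4-t^2)}{64}\le1 ,
\end{equation}
since three positive numbers with sum 12 have product at most 64. Thus
$F\le0$ on $[-v,u_*]$. By Eq.~\eqref{eq:tail} the conditional coverage is at
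least $2\Phi(1)-1$, and averaging over the conditioning variables proves (iv).

\begin{table}[t]
\centering
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lccccl}
\toprule
 & \multicolumn{2}{c}{\bf Squared uncertainty}
 & \multicolumn{2}{c}{\bf r.m.s.\ at $q=3/4$} & \\
{\bf Fit} & quoted & actual & quoted & actual & {\bf Valid for all $\nu$}\\
\midrule
Baseline & $1-q$ & $1-q$ & 0.50 & 0.50 & no\\
Iterated~\cite{BNP} & $2(1-q)/(2-q)$ & $1$ & 0.63 & 1.00 & no\\
Free & $1$ & $1$ & 1.00 & 1.00 & calibration, coverage\\
\midrule
Calibrated & $1-3q/4$ & $1-3q/4$ & 0.66 & 0.66 & calibration\\
Conservative & $1-3q/8$ & $1-7q/16$ & 0.85 & 0.82 & coverage\\
\bottomrule
\end{tabular}
\caption{Mean quoted variance and actual mean squared error, in units of the
free fit, for pure deuteron data with $\nu=0$ and $m\to\infty$ directions of
equal weight $r$. Here $q=r/(1+r)>1/4$. The second row applies to both the
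deweighted and the shifted iteration.}
\label{tab:fits}
\end{table}

Finally, we compare the procedures in Table~\ref{tab:fits}, using the example
of $m$ directions of equal weight. There $\mu=mq$ and $s/m\to1$, so for
$q>1/4$ the pair $(g,\kappa)$ tends to $(1/2,1)$ for the calibrated set and to
$(1/4,2)$ for the conservative one. The entries follow from
Eqs.~\eqref{eq:sh}, \eqref{eq:new} and~\eqref{eq:stein}. At $r=3$ the
calibrated set quotes almost the same uncertainty as the iteration, while its
actual error is smaller by a third. For $1/3<r<2$ even its quoted uncertainty
is the smaller of the two.

The conservative set gains less, and this is unavoidable. Pratt~\cite{Pratt}
showed that an interval for the mean of a unit Gaussian, with coverage at
least $\Phi(k)$ for every mean, has expected half-width at least
$k\Phi(k)+\Phi'(k)$. Applied along the line $(p+\theta e,\nu+\theta R^Te)$,
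this shows that any procedure satisfying Eq.~\eqref{eq:cover} has
$\E\sigma\ge0.68$. The conservative set reaches an r.m.s.\ value
$\sqrt{5/8}\simeq0.79$ as $q\to1$. We have not closed the gap between these
two numbers, and (iv) concerns only the one-sigma level.

In summary, we have solved the iterative treatment of deuteron uncertainties
in the linear Gaussian approximation, and found that it credits the deuteron
data with a precision which the central values do not have. We have replaced
it by Eq.~\eqref{eq:new}, which needs two fits and no nuclear model. The
calibrated prescription has a bias--variance ratio of exactly one for any
nuclear correction, improves on the simultaneous fit, and asymptotically
attains the smallest nuclear uncertainty open to a stable calibrated
procedure. The conservative prescription should be used when each individual
band must have 68\% coverage. The size of these effects in a global analysis
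depends on $\mu$ and $s$, and on how closely a regularised neural network fit
follows the linear approximation, which remains to be checked in closure
tests. Since only Eq.~\eqref{eq:model} was used in the construction, it
applies equally to data taken on heavy nuclei.

\end{document}
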